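# A sharp effective ampleness theorem for Ulrich and 0-regular bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopez and Sierra proved that an Ulrich bundle $E$ on a smooth $n$-fold $X\subset\mathbb P^N$ is very ample as soon as it is ample on every line. We prove that the same condition forces $S^{n+1}E(-1)$ to be globally generated. More precisely, the base locus of this one bundle is the union of the lines on which $E$ is not ample. This holds for all 0-regular bundles, in every characteristic. The exponent $n+1$ is optimal for 0-regular bundles in every dimension, and for Ulrich bundles in dimension at most four. We also extend the Lopez–Sierra criterion to $k$-very ampleness and prove a gap theorem for Seshadri constants.

## 1. Introduction

### Setting

We work over an algebraically closed field $\Bbbk$. Let $X$ be a smooth irreducible projective variety of dimension $n\ge1$. Let $H=\mathcal O_X(1)$ be ample, and let $V\subset H^0(H)$ be a base point free subspace, defining a finite morphism $f:X\to\mathbb P(V)$. The main case is that of an embedding. Projective spaces parametrize quotients. A *line* in $X$ is an integral curve $L$ with $H\cdot L=1$. The map $f$ sends it isomorphically onto a line.

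Let $E$ be a vector bundle of rank $r\geq 1$ on $X$.

- $E$ is *Ulrich* if $H^i(E(-p))=0$ for all $i$ and $1\le p\le n$.
- $E$ is *0-regular* if $H^i(E(-i))=0$ for all $i>0$.
- $E$ is *ample* or *very ample* if $\xi=\mathcal O_{\mathbb P(E)}(1)$ is.
- $E$ is *$k$-very ample* if $H^0(E)\to H^0(E|_Z)$ is surjective for every finite subscheme $Z$ of length at most $k+1$.

Ulrich bundles are 0-regular, and 0-regular bundles are globally generated. We write $\Phi_E$ for the resulting map to a Grassmannian. For a bundle $F$, let $\operatorname{Bs}(F)$ be the set of points where $F$ is not generated by global sections. The augmented base locus is
$$\mathbf B_+(E)=\bigcap_{a,b\ge1}\operatorname{Bs}\big(S^aE(-b)\big),\qquad\text{where } S^aE(-b)=(\operatorname{Sym}^aE)\otimes H^{-b}.$$

### Previously known results

The following results are over $\mathbb C$.

- Building on [Lo], Lopez and Sierra [LS, Theorem 1] treat Ulrich bundles when $f$ is an embedding. They show that $E$ is very ample if and only if it is ample, if and only if it is ample on all lines. They give a parallel criterion for $\det E$ and $\Phi_E$.
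- Buttinelli [Bu, Theorems 2 and 4] extends the criterion for an Ulrich bundle $E$ to the case where $f$ is étale onto its image, and adds 1-very ampleness to the equivalent conditions. He proves that $\mathbf B_+(E)$, which is the locus where the Seshadri constant vanishes, is the union of the lines on which $E$ is not ample.
- For 0-regular bundles, [Bu, Theorem 1] gives positivity at a point under a Seshadri condition on $H$. For very ample $H$, that condition says that no line passes through the point.
- In the direction of weaker positivity, Lopez and Raychaudhury [LR] characterize $q$-ample Ulrich bundles. Lopez and Takahashi [LT] classify non-big Ulrich bundles in Picard number one.

These results do not bound the symmetric power needed to compute $\mathbf B_+(E)$. Nor do they bound from below the largest $t$ for which $\xi-tH$ is nef.

### New results

For a bundle $F$, let $\Sigma(F)$ be the union of the lines on which $F$ is not ample. If $E$ is globally generated, $\Sigma(\det E)$ is the union of the lines on which $E$ is trivial.

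**Theorem A.** *Let $E$ be 0-regular and let $f$ be unramified, for example an embedding.*

1. *For all integers $b\ge1$ and $a\ge(n+1)b$,*
$$\operatorname{Bs}\big(S^aE(-b)\big)=\mathbf B_+(E)=\Sigma(E),$$
$$\operatorname{Bs}\big((\det E)^{a}(-b)\big)=\mathbf B_+(\det E)=\Sigma(\det E).$$
2. *The following are equivalent:*
   - *$E$ is ample on every line;*
   - *$E$ is ample;*
   - *$E$ is very ample;*
   - *$E$ is 1-very ample;*
   - *$S^{n+1}E(-1)$ is globally generated.*
3. *The following are equivalent:*
   - *$E$ is nontrivial on every line;*
   - *$\det E$ is ample;*
   - *$\det E$ is very ample;*
   - *$\Phi_E$ is an embedding;*
   - *$(\det E)^{n+1}(-1)$ is globally generated.*

In particular, the nef threshold $t(E)=\sup\{t:\xi-tH\text{ is nef}\}$ satisfies
$$t(E)=0\qquad\text{or}\qquad t(E)\ge\frac1{n+1},$$
whatever the rank of $E$ and the degree and codimension of $X$.

The effective statements are new already for Ulrich bundles on embedded complex varieties. The hypotheses are also weaker than those of [LS, Theorem 1] and [Bu, Theorems 2 and 4]. Every bundle has a 0-regular twist, whereas some smooth embedded varieties carry no Ulrich bundle [An].

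**Theorem B (optimality).** *Let $\Bbbk=\mathbb C$. For every $n\ge1$ there are a smooth hypersurface $X\subset\mathbb P^{n+1}$ and an ample 0-regular bundle $E$ on $X$ with $t(E)=1/(n+1)$. Hence $S^aE(-b)$ is not globally generated when $0<a<(n+1)b$. For $n\le4$ one can take $E$ Ulrich.*

I do not know whether Ulrich bundles attain the bound when $n\ge5$.

The last theorem gives higher-order forms of the Lopez–Sierra criterion, which is the case $k=1$ of parts (1) and (2). Let $\sigma:\widetilde X\to X$ be the blow-up of a point $x$, with exceptional divisor $D$. The Seshadri constant is
$$\varepsilon(E;x)=\sup\{t:\xi-tD\text{ is nef on }\mathbb P(\sigma^*E)\}.$$
Recall that $H$ is *$k$-jet ample* if $H^0(H)$ surjects onto $H\otimes\mathcal O_X/\prod\mathfrak m_{x_i}^{k_i}$ whenever the $x_i$ are distinct and $\sum k_i\le k+1$.

**Theorem C.** *Let $E$ be 0-regular and $k\ge1$.*

1. *Suppose that $f$ is an embedding and that no surface in $X$ spans a linear space of dimension at most $k$. Then $E$ is $k$-very ample if and only if $E|_\Gamma$ is $k$-very ample for every Cohen–Macaulay curve $\Gamma\subset X$ spanning a linear space of dimension at most $k$.*
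2. *Suppose that $H$ is $k$-very ample. Then $E$ is $(k-1)$-very ample. It is $k$-very ample if and only if there is no rational normal curve $C\subset X$ of degree $k$ such that $\mathcal O_{\mathbb P^1}(k-1)$ is a summand of $E|_C$.*
3. *Suppose that $H$ is $k$-jet ample. If a curve $C$ as in (2) passes through $x$, then $\varepsilon(E;x)=k-1$. Otherwise $\sigma^*E(-kD)$ is globally generated, so $\varepsilon(E;x)\ge k$.*

### Method

We project $X$ to $\mathbb P^{n+1}$ and take maximal minors of the linear syzygies of the projected sheaf. The key step, Proposition 3.3, shows that these syzygies can drop rank at a given point only because of a line in $X$.

The use of linear syzygies to recover a point from its image comes from the theory of birational maps and Jacobian dual matrices [HKS, DHS]. The use of complexes that are exact off a curve comes from [GLP]. The examples use Eisenbud–Shamash higher homotopies [E1] and Pfaffian representations as in [Be].

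## 2. Reduction to curves

For a finite subscheme $Z\subset X$, let $Y_Z\supset Z$ be the zero scheme of the sections in $V$ that vanish on $Z$. Suppose $\dim Y_Z\le1$. Define $\Gamma_Z\subset Y_Z$ by dividing $\mathcal O_{Y_Z}$ by its largest ideal with finite support. Then $\Gamma_Z$ is empty or a Cohen–Macaulay curve.

**Proposition 2.1.** *Let $E$ be 0-regular, suppose $\dim Y_Z\le1$, and put $\Gamma=\Gamma_Z$. Then*
$$\operatorname{coker}\big(H^0(E)\to H^0(E|_Z)\big)\cong\operatorname{coker}\big(H^0(E|_\Gamma)\to H^0(E|_{Z\cap\Gamma})\big).$$

*Proof.* Let $A\subset V$ be the space of sections vanishing on $Z$, and put $Y=Y_Z$. The Koszul complex with terms $C_j=\bigwedge^jA\otimes E(-j)$ is exact off $Y$. Let $\mathcal B_j\subset\mathcal Z_j\subset C_j$ be its boundaries and cycles. Then $\mathcal B_0=\mathcal I_Y\otimes E$.

Let $j\ge1$. Since $H^j(C_j)=0$, the group $H^j(\mathcal B_{j-1})$ injects into $H^{j+1}(\mathcal Z_j)$. The latter is a quotient of $H^{j+1}(\mathcal B_j)$, because $\mathcal Z_j/\mathcal B_j$ has support of dimension at most one. Descending induction on $j$ gives $H^1(\mathcal I_Y\otimes E)=0$.

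If $\Gamma\subset T\subset Y$ are closed subschemes, then $\mathcal I_T/\mathcal I_Y$ has finite support. Hence $H^1(\mathcal I_T\otimes E)=0$, and $H^0(E)\to H^0(E|_T)$ is surjective.

A section of $E|_Z$ vanishing on $Z\cap\Gamma$ glues with the zero section on $\Gamma$ to give a section on $T=Z\cup\Gamma$. It therefore lifts to $X$. So the left-hand cokernel equals the cokernel of $H^0(E)\to H^0(E|_{Z\cap\Gamma})$. Surjectivity for $T=\Gamma$ finishes the proof. ∎

**Lemma 2.2.** *Let $h:X\to\mathbb P^s$ be a morphism with $h^*\mathcal O(1)=H$. Let $\ell\subset\mathbb P^s$ be a line and put $Y=h^{-1}(\ell)$. If $h$ is unramified at $p\in Y$, then $\mathcal O_{Y,p}$ is Artinian or a discrete valuation ring. If $h$ is unramified everywhere, then $Y$ is a disjoint union of lines and a finite scheme.*

*Proof.* A local parameter of $\ell$ generates the maximal ideal of $\mathcal O_{Y,p}$. This gives the first assertion. If $h$ is unramified, each one-dimensional connected component of $Y$ is therefore a smooth curve, finite and étale over $\ell\cong\mathbb P^1$. So it maps isomorphically onto $\ell$. ∎

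## 3. Linear syzygies detect lines

In this section $E$ is 0-regular and $f$ is unramified. Fix $x\in X$. Let $V_x\subset V$ be the space of sections vanishing at $x$, and put
$$m=\min\{n+1,\dim V_x\}\in\{n,n+1\}.$$

**Lemma 3.1.** *There is a base point free subspace $W\subset V$ of dimension $m+1$ such that the finite morphism $g:X\to\mathbb P(W)$ and the point $x'=g(x)$ satisfy the following.*

(a) *$g^{-1}(x')=f^{-1}(f(x))$, and $g$ is unramified at each point of this set.*

(b) *If $g$ maps an integral curve $C$ onto a line through $x'$, then $f(C)$ is a line through $f(x)$. In particular, $C$ is a line.*

*Proof.* Let $X'\subset\mathbb P(V_x)$ be the closure of the projection of $f(X)\setminus\{f(x)\}$ from $f(x)$. Since $\dim X'\le n$, a general $m$-dimensional subspace $U\subset V_x$ has no common zero on $X'$. The linear projection $X'\to\mathbb P(U)$ is then finite.

At each of the finitely many points $p\in f^{-1}(f(x))$, the space $V_x$ surjects onto $H\otimes\mathfrak m_p/\mathfrak m_p^2$. Since $m\ge n$, so does a general $U$.

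Take $W=U\oplus\Bbbk w$ with $w\in V\setminus V_x$. The common zero set of $U$ on $X$ is $f^{-1}(f(x))$, and $w$ vanishes nowhere on it. So $W$ is base point free and (a) holds.

In (b), the image of $C\setminus g^{-1}(x')$ in $\mathbb P(U)$ is a point. Hence so is its image in $X'$, and $f(C)$ is a line through $f(x)$. By Lemma 2.2, $C$ is a line. ∎

Fix such a $W$, and set
$$M=\ker(W\otimes\mathcal O_X\to H),\qquad K=H^0(M\otimes E)=\ker\big(W\otimes H^0(E)\to H^0(E(1))\big).$$
The bundle $M$ has rank $m$ and determinant $H^{-1}$. Its fibre at $x$ is $U=W\cap V_x$.

**Lemma 3.2.** *On $\mathbb P(W)$ the natural sequence*
$$K\otimes\mathcal O(-1)\to H^0(E)\otimes\mathcal O\to g_*E\to0$$
*is exact.*

*Proof.* Since $g$ is finite, $g_*E$ is 0-regular, hence globally generated [La, Theorem 1.8.3]. Let $R$ be the kernel of its evaluation map. Then $H^1(R)=0$. For $i\ge2$, the group $H^i(R(1-i))$ lies between $H^{i-1}(g_*E(1-i))=0$ and $H^0(E)\otimes H^i(\mathcal O(1-i))=0$. So $R(1)$ is 0-regular, and is generated by $H^0(R(1))=K$. ∎

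For $\lambda\in(E|_x)^*$ define
$$I_\lambda=\Big\{\sum_i\lambda(s_i(x))\,w_i\ :\ \sum_i w_i\otimes s_i\in K\Big\}\subset U.$$
This is the image of the composite $K\to U\otimes E|_x\xrightarrow{1\otimes\lambda}U$.

**Proposition 3.3.** *Let $Q\subset(E|_x)^*$ be a nonzero subspace with $\sum_{\lambda\in Q}I_\lambda\ne U$. Then there is a line $L\ni x$ such that $E|_L$ has at least $\dim Q$ trivial summands.*

*Proof.* Choose a hyperplane of $U$ containing $I_\lambda$ for all $\lambda\in Q$. Its zero locus is a line $\ell\subset\mathbb P(W)$ through $x'$. Put $Y=g^{-1}(\ell)$.

For $\lambda\in Q$, consider the map $H^0(E)\otimes\mathcal O_\ell\to\mathcal O_\ell$ sending $s$ to the constant $\lambda(s(x))$. It kills the image of $K\otimes\mathcal O_\ell(-1)$, because $I_\lambda$ vanishes on $\ell$. By Lemma 3.2 it induces a map
$$\tau_\lambda:\ g_*(E|_Y)=(g_*E)|_\ell\longrightarrow\mathcal O_\ell .$$
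The fibre of $g_*E$ at $x'$ is $\bigoplus_{g(p)=x'}E|_p$, and $H^0(E)$ surjects onto it. Therefore
$$\tau_\lambda|_{x'}\text{ is the projection to }E|_x\text{ followed by }\lambda.\tag{3.1}$$

Let $Y_0$ be the connected component of $Y$ containing $x$. Then $g_*(E|_{Y_0})$ is a direct summand of $g_*(E|_Y)$. If $Y_0$ were finite, this summand would be torsion, and every $\tau_\lambda$ would kill it. This contradicts (3.1) for $\lambda\neq 0$.

So $x$ is not isolated in $Y$. By Lemmas 2.2 and 3.1(a), $Y$ is a smooth curve near $x$. Let $L$ be the irreducible component through $x$, with its reduced structure. By Lemma 3.1(b), $L$ is a line, so $g$ maps it isomorphically onto $\ell$.

We claim that $Y_0$ has support $L$. Otherwise another integral curve $C\subset Y$ meets $L$ at some point $p$.

- If $g(p)=x'$, then $g$ is unramified at $p$. This contradicts Lemma 2.2 for $g$.
- If $g(p)\ne x'$, then the lines $f(C)$ and $f(L)$ share the distinct points $f(x)$ and $f(p)$, so they coincide. This contradicts Lemma 2.2 for $f$.

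This proves the claim. Since $Y_0$ is reduced near $x$, the kernel of $g_*(E|_{Y_0})\to g_*(E|_L)$ is torsion. Hence $\tau_\lambda$ induces a homomorphism $E|_L\to\mathcal O_L$, whose value at $x$ is $\lambda$ by (3.1).

It follows that $\dim\operatorname{Hom}(E|_L,\mathcal O_L)\ge\dim Q$. All summands of $E|_L$ have nonnegative degree, so this dimension is the number of trivial summands. ∎

## 4. Proof of Theorem A

**Step 1: $S^{n+1}E(-1)$ is generated at every $x\notin\Sigma(E)$.**

Use the notation of Section 3, and let $P=\mathbb P(E|_x)\cong\mathbb P^{r-1}$. The map $K\to U\otimes E|_x$ defines a matrix of linear forms
$$\kappa:K\otimes\mathcal O_P(-1)\to U\otimes\mathcal O_P .$$
Its image at $[\lambda]$ is $I_\lambda$. By Proposition 3.3 with $Q=\Bbbk\lambda$, the map $\kappa$ is surjective everywhere.

The Eagon–Northcott complex of a surjection of vector bundles is exact [E2, §A2.6]. After twisting by $\mathcal O_P(m)$, the complex of $\kappa$ reads
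$$\cdots\to C_2\to C_1\to{\textstyle\bigwedge^m}K\otimes\mathcal O_P\to\det U\otimes\mathcal O_P(m)\to0,$$
where $C_j$ is a direct sum of copies of $\mathcal O_P(-j)$. We have $H^j(\mathcal O_P(-j))=0$ for all $j\ge1$. Hence the last map is surjective on global sections:
$${\textstyle\bigwedge^m}K\twoheadrightarrow\det U\otimes S^m(E|_x).\tag{4.1}$$

Taking the determinant of an $m\times m$ matrix with entries in $E$ defines a natural bundle map $\bigwedge^m(M\otimes E)\to\det M\otimes S^mE$. It induces
$${\textstyle\bigwedge^m}K\to H^0(\det M\otimes S^mE)=H^0(S^mE(-1)),$$
and the evaluation of this map at $x$ is (4.1). So $S^mE(-1)$ is generated at $x$. Since $m\le n+1$ and $E$ is globally generated, $S^{n+1}E(-1)$ is generated at $x$ as well.

**Step 2: $(\det E)^{n+1}(-1)$ is generated at every $x\notin\Sigma(\det E)$.**

Proposition 3.3 with $Q=(E|_x)^*$ gives $\sum_\lambda I_\lambda=U$. So the contraction $K\otimes E^*\to M$ is surjective at $x$. The bundle $E^*\otimes\det E=\bigwedge^{r-1}E$ is globally generated. Hence $M\otimes\det E$ is generated at $x$, and so is its determinant $(\det E)^m(-1)$. The claim follows because $\det E$ is globally generated.

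**Step 3: proof of (1).**

For $a\ge(n+1)b$, the bundle $S^aE(-b)$ is a quotient of
$$\big(S^{n+1}E(-1)\big)^{\otimes b}\otimes E^{\otimes(a-(n+1)b)}.$$
Step 1 gives $\mathbf B_+(E)\subset\operatorname{Bs}(S^aE(-b))\subset\Sigma(E)$.

Conversely, suppose $E$ is not ample on a line $L$. Then $E|_L$ has a trivial quotient. For all $a,b\ge1$ the bundle $S^aE(-b)$ has the quotient $\mathcal O_L(-b)$, so it is generated at no point of $L$. Thus $\Sigma(E)\subset\mathbf B_+(E)$.

The same argument, using Step 2, applies to $\det E$.

**Step 4: proof of (2) and (3).**

Let $Z\subset X$ have length two. Then $Y_Z$ is the preimage under $f$ of a point or a line. By Lemma 2.2, $\Gamma_Z$ is a possibly empty disjoint union of lines. Let $c(Z)$ be the corank of $H^0(E)\to H^0(E|_Z)$. By Proposition 2.1 and global generation, $c(Z)=0$ unless $Z$ lies on one of these lines $L$. In that case $c(Z)$ is the number of trivial summands of $E|_L$.

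If $E$ is ample on every line, it is therefore 1-very ample. A 1-very ample bundle is very ample, because a length two subscheme of $\mathbb P(E)$ either lies in a fibre or maps isomorphically onto a length two subscheme of $X$. Very ample implies ample, which implies ample on every line. Together with (1), this proves (2).

If $E$ is nontrivial on every line, then $c(Z)<r$ for every $Z$ of length two. If $\Phi_E$ mapped such a $Z$ to a reduced point, then $H^0(E)\to H^0(E|_Z)$ would have rank $r$, giving $c(Z)=r$. So $\Phi_E$ is an embedding. This implies that $\det E$ is very ample, by the Plücker embedding. In turn $\det E$ is then ample, which implies that $E$ is nontrivial on every line. Together with (1), this proves (3). ∎

## 5. Proof of Theorem B

Let $S=\mathbb C[x_0,\dots,x_{n+1}]$ and
$$B=\begin{pmatrix}x_0&x_1&\cdots&x_n\\x_1&x_2&\cdots&x_{n+1}\end{pmatrix}:S(-1)^{n+1}\to S^2 .$$
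The $2\times2$ minors $\Delta_{ij}$ of $B$ generate the ideal $I_C$ of a rational normal curve $C$ of degree $n+1$. They annihilate $N=\operatorname{coker}B$. Substituting $x_i=s^{n+1-i}t^i$ gives $B=(s,t)^{T}(s^n,\dots,t^n)$. So the sheaf $G=\widetilde N$ is the line bundle of degree one on $C\cong\mathbb P^1$.

It suffices to find a smooth hypersurface $X\supset C$ and an ample 0-regular bundle $E$ on $X$ with a surjection $E\to G$. Such a surjection gives a curve in $\mathbb P(E)$ on which $\xi$ has degree $1$ and $H$ has degree $n+1$. Then $t(E)\le1/(n+1)$, and Theorem A gives equality.

For $n=1$, take the conic $X=C$ and the Ulrich line bundle $E=G$. From now on $n\ge2$.

### 5.1. Examples in every dimension

Fix $d\ge2n+2$. Let $F\in(I_C)_d$ be general and put $X=\{F=0\}$.

By Bertini's theorem, $X$ is smooth off $C$. Along $C$, the differential $dF$ is a general member of a space of sections generating $N_C^*(d)$. This bundle has rank $n>\dim C$, so $dF$ vanishes nowhere on $C$. Hence $X$ is smooth.

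For each line $\ell$, some quadric in $I_C$ does not vanish on $\ell$. So containing $\ell$ imposes at least $d-1>2n$ conditions on $F$. Lines in $\mathbb P^{n+1}$ depend on $2n$ parameters, so $X$ contains no line.

Since $I_C$ has the expected codimension $n$, the Buchsbaum–Rim complex [E2, §A2.6] is a free resolution $P_\bullet$ of $N$. Its terms are
$$P_0=S^2,\qquad P_1=S(-1)^{n+1},\qquad P_i=S(-i-1)^{b_i}\quad(2\le i\le n).$$

As $F$ annihilates $N$, there is a system of higher homotopies [E1, Theorem 7.1]. These are graded maps $h_j:P_i\to P_{i+2j-1}(jd)$ for $j\ge0$, where $h_0$ is the differential, such that
$$h_0h_1+h_1h_0=F,\qquad\sum_{u+v=j}h_uh_v=0\quad(j\ge2).$$
Put
$$P_{\rm ev}=\bigoplus_{j\ge0}P_{2j}(jd),\qquad P_{\rm odd}=\bigoplus_{j\ge0}P_{2j+1}(jd).$$
The sum $\sum_j h_j$ defines maps $\alpha:P_{\rm odd}\to P_{\rm ev}$ and $\beta:P_{\rm ev}\to P_{\rm odd}(d)$. Both composites are multiplication by $F$. Hence $\alpha$ is injective, and $F$ annihilates the sheaf $E$ defined by
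$$0\to\widetilde P_{\rm odd}\xrightarrow{\ \alpha\ }\widetilde P_{\rm ev}\to E\to0.\tag{5.1}$$
By the Auslander–Buchsbaum formula, $E$ is a maximal Cohen–Macaulay sheaf on the smooth variety $X$. So it is a vector bundle.

The only component of $\alpha$ with target $P_0$ is $B$. Hence the projection $P_{\rm ev}\to P_0$ induces a surjection $E\to G$.

The summands of $\widetilde P_{\rm ev}$ are $\mathcal O$ and $\mathcal O(j(d-2)-1)$ with $j\ge1$. They all have degree at least $0$. The summands of $\widetilde P_{\rm odd}$ are $\mathcal O(-1)$ and $\mathcal O(j(d-2)-2)$ with $j\ge1$. They all have degree at least $-1$. So (5.1) gives $H^i(E(-i))=0$ for $1\le i\le n$.

Thus $E$ is 0-regular. It is ample by Theorem A, since $X$ contains no line.

### 5.2. Ulrich examples for $2\le n\le4$

Fix an even integer $q\ge2n+4$. Pad $B$ with zero columns to a $2\times q$ matrix $\widehat B$. Let $A'$ be a general skew-symmetric $q\times q$ matrix of linear forms, and put
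$$A=\begin{pmatrix}0&\widehat B\\-\widehat B^{T}&A'\end{pmatrix},\qquad F=\operatorname{Pf}A,\qquad X=\{F=0\}.$$

*Smoothness off $C$.* There $\widehat B$ has rank two. Locally, $A$ is congruent to the direct sum of an invertible $4\times4$ block and the restriction $A''$ of $A'$ to $\ker\widehat B$.

For each $p\notin C$, the linear map $A'\mapsto A''(p)$ is onto the space of skew forms on $\ker\widehat B(p)$. The Pfaffian hypersurface in that space is smooth outside the locus of corank at least four. That locus has codimension $6>n+1$, so a general $A'$ avoids it at every $p\notin C$. Generic smoothness then shows that $X\setminus C$ is smooth.

*Smoothness along $C$.* Expanding along the first two rows gives
$$F=\sum_{1\le i<j\le n+1}\pm\,\Delta_{ij}\operatorname{Pf}(A'_{ij}),$$
where $A'_{ij}$ is obtained by deleting rows and columns $i$ and $j$.

Fix $p\in C$. After constant row and column operations on $B$, we may assume that only the $(1,1)$ entry of $B(p)$ is nonzero. These operations act on $A$ by congruence and preserve its shape. Then $d\Delta_{ij}(p)=0$ for $i\ge2$. So the $n$ differentials $d\Delta_{1j}(p)$ form a basis of the conormal space of $C$ at $p$.

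Thus $dF(p)=0$ forces $\operatorname{Pf}A'_{12}(p)=\operatorname{Pf}A'_{13}(p)=0$. These are nonproportional irreducible polynomials in the entries of $A'(p)$, so this is a condition of codimension two. As $\dim C=1$, a general $A'$ gives a hypersurface that is smooth along $C$.

*The bundle.* Let $E$ be the cokernel of the injective map $A:\mathcal O(-1)^{q+2}\to\mathcal O^{q+2}$. The Pfaffian adjugate shows that $F$ annihilates $E$. As in §5.1, $E$ is a vector bundle on $X$. Its linear resolution shows that it is Ulrich. Projection onto the first two coordinates gives a surjection $E\to G$.

*Ampleness.* By Theorem A it suffices to exclude a trivial quotient of $E$ on a line $\ell$. Such a quotient gives a nonzero row vector $\lambda=(\lambda',\lambda'')\in\mathbb C^2\oplus\mathbb C^q$ with $\lambda A|_\ell=0$. In particular,
$$(\lambda'\widehat B+\lambda''A')|_\ell=0.\tag{5.2}$$

If $\lambda''=0$, this is impossible. Indeed, the $n+1$ entries of $\lambda'B$ are independent linear forms on $\mathbb P^{n+1}$, so they cannot all vanish on a line.

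If $\lambda''\ne0$, the linear map $A'\mapsto\lambda''A'|_\ell$ has rank $2(q-1)$. So the set of $A'$ satisfying (5.2) is empty or has codimension $2(q-1)$. The pairs $([\lambda],\ell)$ depend on $q+1+2n<2(q-1)$ parameters. Hence (5.2) has no solution for general $A'$, and $E$ is ample. ∎

## 6. Proof of Theorem C

**Part (1).** The property of being $k$-very ample passes to closed subschemes, which gives one direction.

Conversely, let $Z$ have length at most $k+1$. Then $Y_Z=X\cap\langle Z\rangle$, where the span $\langle Z\rangle$ has dimension at most $k$. By hypothesis $\dim Y_Z\le1$. Proposition 2.1 shows that $H^0(E)\to H^0(E|_Z)$ is surjective.

**Part (2).** Take $V=H^0(H)$. We first note two consequences of the $k$-very ampleness of $H$.

(i) A linear space of dimension at most $k-1$ contains no subscheme of $X$ of length $k+1$. So it meets $X$ in a finite scheme of length at most $k$.

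(ii) Every integral curve in $X$ therefore spans a linear space of dimension at least $k$. Its degree is thus at least $k$, and equality forces it to be a rational normal curve.

If $Z$ has length at most $k$, then $\Gamma_Z$ is empty by (i). Proposition 2.1 shows that $E$ is $(k-1)$-very ample. In particular, on a smooth rational curve all summands of $E$ have degree at least $k-1$. A summand of degree exactly $k-1$ prevents $E$ from being $k$-very ample.

Now suppose there is no curve $C$ as in the statement, and let $Z$ have length $k+1$. Then $\langle Z\rangle\cong\mathbb P^k$. Applying (i) to its hyperplanes gives $\dim Y_Z\le1$ and $\deg\Gamma_Z\le k$.

Suppose $\Gamma_Z$ is nonempty. By (ii) it is irreducible and generically reduced. Being Cohen–Macaulay, it is integral, so it is a rational normal curve of degree $k$. All summands of $E|_{\Gamma_Z}$ then have degree at least $k$, so $E|_{\Gamma_Z}$ is $k$-very ample.

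Whether or not $\Gamma_Z$ is empty, Proposition 2.1 shows that $H^0(E)\to H^0(E|_Z)$ is surjective.

**Part (3).** Again take $V=H^0(H)$. A subscheme of length $e$ supported at $p$ is contained in the scheme defined by $\mathfrak m_p^{e}$. So $H$ is $k$-very ample. Moreover, $\mathfrak m_x^j\otimes H$ is globally generated for $j\le k$. At a point $p\ne x$ this follows from the definition applied to $\mathfrak m_x^j\mathfrak m_p$. At $x$ it follows from the definition applied to $\mathfrak m_x^{j+1}$ and Nakayama's lemma.

*Claim.* Let $1\le j\le k$. If $j=k$, assume that no curve as in (2) passes through $x$. Then $\sigma^*E(-jD)$ is globally generated.

To prove the claim, put $J=\mathfrak m_x^j$ and fix $y\in\widetilde X$. The surjection $\sigma^*J\to\mathcal O(-jD)$ gives a surjection from $J$ onto the one-dimensional fibre $\mathcal O(-jD)|_y$. Its kernel $J'$ defines a finite subscheme $Z\subset X$.

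It suffices to show that $H^0(E)\to H^0(E|_Z)$ is surjective. Indeed, $H^0(J\otimes E)$ then surjects onto $(J/J')\otimes E$, which is the fibre of $\sigma^*E(-jD)$ at $y$.

Since $J\otimes H$ is globally generated, we can write
$$H^0(J\otimes H)=H^0(J'\otimes H)\oplus\Bbbk s .$$
The first summand vanishes on $Y_Z$, so $s$ generates the ideal $J\mathcal O_{Y_Z}$. In particular, $x$ is the only zero of $s$ on $Y_Z$. As $H$ is ample, $\dim Y_Z\le1$ and every component of $\Gamma=\Gamma_Z$ passes through $x$. If $\Gamma$ is empty, Proposition 2.1 gives the required surjectivity.

Otherwise let $(R,\mathfrak n)$ be the local ring of $\Gamma$ at $x$. It is Cohen–Macaulay of dimension one, and $\mathfrak n^j=(s)$. So $s$ is a nonzerodivisor and $\mathfrak n\cdot(s^{-1}\mathfrak n^{j-1})=R$. The ideal $\mathfrak n$ is therefore invertible, hence principal, and $R$ is a discrete valuation ring.

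It follows that $\Gamma$ is irreducible and generically reduced, hence integral. Its degree is the length of $R/(s)$, which is $j$. By (ii), $j=k$ and $\Gamma$ is a rational normal curve through $x$. By our assumption and Part (2), all summands of $E|_\Gamma$ have degree at least $k$.

The ideal $J\mathcal O_\Gamma$ has colength $k$ and $J/J'$ has length one. So $Z\cap\Gamma$ has length at most $k+1$. Proposition 2.1 now gives the required surjectivity, and the claim is proved.

The case $j=k$ of the claim is the second assertion of (3). The case $j=k-1$, or global generation of $E$ when $k=1$, shows that $\varepsilon(E;x)\ge k-1$ always holds.

Finally, suppose that a curve $C$ as in (2) passes through $x$. Its strict transform has intersection number one with $D$. The quotient $\mathcal O_{\mathbb P^1}(k-1)$ gives a curve in $\mathbb P(\sigma^*E)$ on which $\xi-tD$ has degree $k-1-t$. Hence $\varepsilon(E;x)=k-1$. ∎

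Both ends of the gap in (3) occur for Ulrich bundles. On $\mathbb P^1$, take $(H,E)=(\mathcal O(k),\mathcal O(k-1))$ and $(H,E)=(\mathcal O(k+1),\mathcal O(k))$.

## References

[An] C. Anghel, *Smooth counterexamples to the Eisenbud–Schreyer–Weyman Ulrich existence problem*, arXiv:2609.02718.

[Be] A. Beauville, *Determinantal hypersurfaces*, Michigan Math. J. 48 (2000), 39–64.

[Bu] V. Buttinelli, *Positivity of Ulrich bundles in the ample and free case*, arXiv:2403.03139.

[DHS] A. V. Dória, S. H. Hassanzadeh, A. Simis, *A characteristic free criterion of birationality*, arXiv:1101.0197.

[E1] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. 260 (1980), 35–64.

[E2] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Graduate Texts in Mathematics 150, Springer, 1995.

[GLP] L. Gruson, R. Lazarsfeld, C. Peskine, *On a theorem of Castelnuovo, and the equations defining space curves*, Invent. Math. 72 (1983), 491–506.

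[HKS] K. Hulek, S. Katz, F.-O. Schreyer, *Cremona transformations and syzygies*, Math. Z. 209 (1992), 419–443.

[La] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[Lo] A. F. Lopez, *On the positivity of the first Chern class of an Ulrich vector bundle*, arXiv:2008.07313.

[LR] A. F. Lopez, D. Raychaudhury, *On partially ample Ulrich bundles*, arXiv:2403.18928.

[LS] A. F. Lopez, J. C. Sierra, *A geometrical view of Ulrich vector bundles*, arXiv:2105.05979.

[LT] A. F. Lopez, Y. Takahashi, *On the classification of non-big Ulrich bundles on varieties with Picard number one*, arXiv:2611.38837.
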